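\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Doppler--free resonances for electro--optic control of thermal vapors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far Doppler broadening can be removed from the weak--probe response of a multilevel atom by any choice of continuous or pulsed control fields. For every finite level scheme and beam geometry we give a necessary and sufficient condition for a Doppler--free resonance. When it holds, the largest absorption, and the largest change in susceptibility caused by a Rydberg level shift, are those of a stationary two--level atom whose parameters follow from the wavevectors and decay rates. The upper and lower bounds differ by a thermal factor, which is about $1+10^{-4}$ in our room temperature Rb examples. The largest surviving amplitude of a stored spin wave is found exactly at every temperature. The balanced four--photon scheme of Bason {\it et al.} is shown to be optimal for its levels, while one extra ground state raises the attainable electro--optic response twelvefold.
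\end{abstract}

\maketitle

Atomic vapors are an attractive medium for photon sources, memories and switches because they need neither cooling nor trapping. Electromagnetically induced transparency (EIT) \cite{eit} allows a probe beam to read out a Rydberg level in a vapor cell \cite{moha07}, and the exaggerated properties of such levels have been used for electrometry \cite{sedl12} and single--photon generation \cite{ripk18}. The price of a thermal ensemble is the Doppler effect. When the lasers have very different wavelengths only a narrow velocity class is resonant, and a stored spin wave dephases within nanoseconds.

Many remedies are known. A velocity--dependent light shift can cancel the Doppler shift \cite{cct78}. Ye {\it et al.} found a Doppler--free resonance in a four--level atom with equal wavevectors \cite{ye02}. Bason {\it et al.} extended it to unequal wavevectors by balancing two Rabi frequencies in a $\Lambda$--system coupled to a Rydberg state, and proposed it as an electro--optic switch \cite{baso08}. Related schemes have since been used to enhance absorption \cite{laha19,fink19,kvia26}, most recently with a spin--1 dressed state whose Doppler shift vanishes at all velocities \cite{dai26}. Stored excitations have been protected by continuous dressing \cite{fink21} and by pulsed transfer to other levels \cite{jiao24,mail26}. The known limits refer to particular schemes, such as the width of a weakly driven three--level resonance \cite{feld69,schl26} or the absorption of three-- and four--level atoms \cite{laha19}. They leave open whether interference among more levels, or a better pulse sequence, could do better. Bounds valid for arbitrary control exist for other problems \cite{hope05,zhan21} but, to our knowledge, not for Doppler broadening.

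In this paper we find the optimum over all control fields for absorption, electro--optic switching and storage. We show that in each case the best strategy is to form a single fixed mixture of levels whose Doppler shifts cancel. That a dressed state inherits the weighted mean of the wavevectors and decay rates of its components is familiar \cite{fink19,fink21,dai26}. The new result is the converse, that no other strategy does appreciably better. We prove it by moving the thermal average to complex velocities. Finally, we apply the results to Rb and include finite coupling power and ground state decoherence.

Consider an atom with ground state $\vert 1\rangle$ and a finite number of other levels $\vert j\rangle$, $j\geq2$. A weak probe drives $\vert 1\rangle\rightarrow\vert 2\rangle$, and control fields of any strength couple the levels $j\geq2$ to one another. Level $j$ carries a wavevector ${\bf q}_j$, the sum of the wavevectors absorbed on the way from $\vert 1\rangle$ minus those emitted. A state reached with two different wavevectors counts as two levels. The coherence $\sigma_{j1}$ decays at a rate $\gamma_j\geq0$ (a half width), with $\gamma_2>0$. An electric field shifts level $j$ by $d_j\Delta$, where $d_j\geq0$, $d_2=0$, and only levels with $\gamma_j>0$ are shifted. To first order in the probe, the scaled coherences $c_j\propto\sigma_{j1}$ of an atom with velocity ${\bf v}$ obey
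\begin{equation}
\begin{gathered}
\dot c=-Mc+{\cal E}(t)\vert 2\rangle,\qquad M=iH(t)+{\rm diag}(z_j),\\
z_j=\gamma_j+id_j\Delta+i{\bf q}_j\cdot{\bf v}.
\end{gathered}
\label{bloch}
\end{equation}
The Hermitian matrix $H$ contains the detunings and half Rabi frequencies. A {\it level scheme} is the list of ${\bf q}_j$, $\gamma_j$ and $d_j$ together with a connected graph of allowed transitions. We optimize over all bounded, piecewise continuous $H(t)$ compatible with it.

For a probe pulse with $\int_0^T\vert{\cal E}\vert^2dt=1$ and $c(0)=0$, the response is
\begin{equation}
Y=\int_0^T{\cal E}^*c_2\,dt ,
\end{equation}
and ${\rm Re}\,Y$ measures the absorbed energy. For constant fields and a long square pulse $Y\rightarrow\langle 2\vert M^{-1}\vert 2\rangle$, and the susceptibility is proportional to $iY$. (Undamped eigenvectors of $M$ decouple from $\vert 2\rangle$ and can be dropped.) A resonant two--level atom at rest has $Y=1/\gamma_2$. A bar denotes the average over a Maxwell distribution with rms velocity $u$ along each axis.

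To state the results we assign weights $w_j\geq0$ to the levels and write $\gamma_w=\sum_jw_j\gamma_j$, and similarly $d_w$, ${\bf q}_w$ and $z_w$. We call the weights {\it balanced} if $w_2=1$ and ${\bf q}_w=0$. The first result is that absorption which survives as $u\rightarrow\infty$ is possible if and only if balanced weights exist. If they do, and $\gamma_\star$ is the smallest balanced $\gamma_w$, then
\begin{equation}
\frac{1}{\gamma_\star}\leq\sup\,{\rm Re}\,\overline{Y}\leq\frac{1+\theta}{2\gamma_\star},
\qquad \theta={\rm e}^{\vert{\bf y}\vert^2/2u^2}.
\label{abs}
\end{equation}
The supremum is over all control fields and probe pulses. The velocity ${\bf y}$, constructed below, is independent of the fields and the temperature. For collinear beams it is of the order of a linewidth divided by a wavevector.

The second result concerns switching by a shift $\Delta>0$. Suppose that some balanced weights have $d_w>0$, and let $h_\star$ be the minimum over these of
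\begin{equation}
h=\begin{cases}
\gamma_w^2/d_w+d_w\Delta^2/4, & d_w\Delta\leq2\gamma_w,\\
\gamma_w\Delta, & d_w\Delta>2\gamma_w.
\end{cases}
\label{h}
\end{equation}
Then
\begin{equation}
\frac{\Delta}{h_\star}\leq\sup\,\vert\overline{Y}(\Delta)-\overline{Y}(0)\vert\leq\theta\,\frac{\Delta}{h_\star},
\label{switch}
\end{equation}
where the ${\bf y}$ in $\theta$ may now depend on $\Delta$. Note that $1/h_\star\leq R$, where $R$ is the largest balanced value of $d_w/\gamma_w^2$, with equality as $\Delta\rightarrow0$. Thus $R$ is the optimal electro--optic slope.

The third result concerns storage. Let $U(t)$ be the propagator of Eq.~(\ref{bloch}) with the probe off. An excitation written into a normalized superposition $\vert a\rangle$ and read out from $\vert b\rangle$, both independent of ${\bf v}$, has the phase--matched amplitude $\overline{C}$, where $C=\langle b\vert U(t)\vert a\rangle$. For every $t$ and $u$,
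\begin{equation}
\sup\,\vert\overline{C}\vert=\max_p\,\exp\left(-\gamma_pt-\tfrac12u^2t^2\vert{\bf q}_p\vert^2\right).
\label{store}
\end{equation}
Here the supremum is over $H(t)$, $\vert a\rangle$ and $\vert b\rangle$, and the maximum is over weights $p_j\geq0$ with $\sum_jp_j=1$.

We begin by showing that the lower bounds can be approached with constant fields. Take positive weights with $w_2=1$, and set $\vert\phi\rangle=\sum_j\sqrt{w_j}\vert j\rangle$. For each edge $(j,l)$ of a spanning tree of allowed transitions define $\vert\xi_{jl}\rangle=\vert j\rangle/\sqrt{w_j}-\vert l\rangle/\sqrt{w_l}$, and choose
\begin{equation}
H=G\sum_{(j,l)}\vert\xi_{jl}\rangle\langle\xi_{jl}\vert+x\vert 2\rangle\langle 2\vert .
\label{dress}
\end{equation}
On a tree all the detunings are independent, so this $H$ is allowed. The sum annihilates $\vert\phi\rangle$ and is positive definite on its orthogonal complement. Inverting $M$ in block form and letting $G\rightarrow\infty$ gives $M^{-1}\rightarrow\vert\phi\rangle\langle\phi\vert/\langle\phi\vert M\vert\phi\rangle$, and hence
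\begin{equation}
Y=\frac{1}{z_w+ix}=\frac{1}{\gamma_w+i(x+d_w\Delta+{\bf q}_w\cdot{\bf v})}.
\label{lorentz}
\end{equation}
As $\vert Y\vert\leq1/\gamma_2$ [see Eq.~(\ref{disk}) below], the limit commutes with the thermal average, and vanishing weights are reached by continuity. For balanced weights Eq.~(\ref{lorentz}) is independent of ${\bf v}$, and $x=-d_w\Delta$ gives the lower bound in Eq.~(\ref{abs}). For Eq.~(\ref{switch}) take $x=-d_w\Delta/2$ in the first case of Eq.~(\ref{h}), and a root of $x(x+d_w\Delta)=-\gamma_w^2$ in the second. Either choice gives $\vert Y(\Delta)-Y(0)\vert=\Delta/h$.

For storage take $w\propto p$, $x=0$ and $\vert a\rangle=\vert b\rangle\propto\vert\phi\rangle$. As $G\rightarrow\infty$ an eigenvector of $M$ tends to $\vert\phi\rangle$ and its eigenvalue tends to $z_p$. Since $U$ is a contraction, $C\rightarrow{\rm e}^{-z_pt}$, whose average has the modulus in Eq.~(\ref{store}). The same value results if fast $\pi$ pulses hold the excitation in level $j$ for a time $p_jt$.

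Strong fields are unnecessary if lossless levels with ${\bf q}=0$ are available. Suppose that the weighted levels form a tree with one such level, resonant and unshifted, inserted in each edge. The steady state equation of the link $n$ between $j$ and $l$ is $H_{nj}c_j+H_{nl}c_l=0$. For real couplings it follows that $c_j=\phi_jc_2$ at every velocity, where the $\phi_j^2=w_j$ are set by ratios of Rabi frequencies. Multiplying the equation for level $j$ by $\phi_j$ and summing eliminates the link amplitudes and gives Eq.~(\ref{lorentz}) exactly, at any power and in any geometry. The schemes of Refs.~\cite{ye02,baso08,dai26} correspond to a single link.

We now turn to the upper bounds. For a finite pulse $Y$ and $C$ are entire functions of ${\bf v}$ and $\Delta$, and they are bounded when the imaginary parts of these variables are bounded. By Cauchy's theorem we may therefore displace the velocity integral by any real vector ${\bf y}$. For either function,
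\begin{equation}
\overline{F({\bf v})}=\overline{W\,F({\bf v}-i{\bf y})},\qquad
W=\theta\,{\rm e}^{i{\bf y}\cdot{\bf v}/u^2}.
\label{shift}
\end{equation}
The weight satisfies $\overline{W}=1$ and $\vert W\vert=\theta$. In Eq.~(\ref{bloch}) the only effect of the displacement is to replace the decay rates by
\begin{equation}
\gamma_j'=\gamma_j+{\bf y}\cdot{\bf q}_j .
\end{equation}
An imaginary velocity thus transfers loss between levels with opposite wavevectors, whatever the control fields. The device is analogous to the imaginary boost of Combes and Thomas \cite{comb73}.

Suppose that all $\gamma_j'\geq0$ and $\gamma_2'>0$. At the displaced velocity Eq.~(\ref{bloch}) gives $\frac12\,d\Vert c\Vert^2/dt={\rm Re}({\cal E}^*c_2)-\sum_j\gamma_j'\vert c_j\vert^2$. Integrating over the pulse and using the Cauchy--Schwarz inequality, we find ${\rm Re}\,Y\geq\gamma_2'\int\vert c_2\vert^2dt\geq\gamma_2'\vert Y\vert^2$. This is equivalent to
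\begin{equation}
\vert 2\gamma_2'\,Y({\bf v}-i{\bf y})-1\vert\leq1 .
\label{disk}
\end{equation}
Equation~(\ref{shift}) then gives
\begin{equation}
\vert 2\gamma_2'\,\overline{Y}-1\vert\leq\theta .
\label{avdisk}
\end{equation}
By dominated convergence Eqs.~(\ref{shift})--(\ref{avdisk}) also hold in the steady state.

To choose ${\bf y}$ we use the duality theorem of linear programming \cite{schr86}. It states that if, for real numbers $r_j$, the sum $\sum_jw_jr_j$ has a finite minimum $m$ over balanced weights, then there is a vector ${\bf y}$ with
\begin{equation}
r_2+{\bf y}\cdot{\bf q}_2=m,\qquad r_j+{\bf y}\cdot{\bf q}_j\geq0\quad(j>2).
\label{dual}
\end{equation}
Taking $r_j=\gamma_j$ gives $\gamma_2'=\gamma_\star$ and all $\gamma_j'\geq0$, so Eq.~(\ref{avdisk}) proves Eq.~(\ref{abs}). If no balanced weights exist, Farkas' lemma \cite{schr86} supplies a unit vector ${\bf n}$ with ${\bf n}\cdot{\bf q}_2>0$ and all ${\bf n}\cdot{\bf q}_j\geq0$. The choice ${\bf y}=u{\bf n}$ then gives
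\begin{equation}
\vert\overline{Y}\vert\leq\frac{1+\sqrt{\rm e}}{2u\,{\bf n}\cdot{\bf q}_2},
\end{equation}
which vanishes as $u\rightarrow\infty$. For collinear beams this is only 6\% above the peak $\sqrt{\pi/2}/(q_2u)$ of the ordinary Doppler profile.

For switching, note that the balanced pairs $(\gamma_w,d_w)$ form a closed convex polygonal region. The minimum $h_\star$ is attained, because $h\geq\gamma_w\Delta$, the ratio $d_w/\gamma_w$ is bounded, and $h\rightarrow\infty$ as $d_w\rightarrow0$. At the minimizer define
\begin{equation}
s=\max(\Delta,\,2\gamma_w/d_w),\qquad \kappa=\frac{s^2-\Delta^2}{4s}\geq0 .
\end{equation}
The function $h$ is continuously differentiable. At this point its gradient with respect to $(\gamma_w,d_w)$ is $s(1,-\kappa)$, and its value is $s(\gamma_w-\kappa d_w)$. The same point therefore minimizes $\gamma_w-\kappa d_w$ over balanced weights, with minimum $h_\star/s$. Equation~(\ref{dual}) with $r_j=\gamma_j-\kappa d_j$ now provides a ${\bf y}$ for which
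\begin{equation}
\gamma_2'=h_\star/s,\qquad \gamma_j'\geq\kappa d_j .
\end{equation}

If the shift takes a complex value $\delta$, the rates become $\gamma_j'-d_j\,{\rm Im}\,\delta$. Hence Eq.~(\ref{disk}) shows that $F(\delta)=2\gamma_2'Y({\bf v}-i{\bf y},\delta)-1$ has modulus at most one for ${\rm Im}\,\delta\leq\kappa$. The map
\begin{equation}
\zeta=\frac{2\delta-\Delta+i\Delta^2/s}{2\delta-\Delta-is}
\end{equation}
takes this half plane to the unit disk, and takes $\delta=\Delta$ and $\delta=0$ to $\zeta=\pm i\Delta/s$. Schwarz's lemma, applied to the part of $F$ that is odd in $\zeta$, gives $\vert F(\Delta)-F(0)\vert\leq2\Delta/s$. At every displaced velocity $Y$ therefore changes by at most $\Delta/(s\gamma_2')=\Delta/h_\star$. Averaging with the weight $W$ proves Eq.~(\ref{switch}).

For storage, the norm of $U$ at the displaced velocity is at most $\exp(-t\min_j\gamma_j')$, whatever the signs of the $\gamma_j'$. Hence
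\begin{equation}
\vert\overline{C}\vert\leq\exp\left(\frac{\vert{\bf y}\vert^2}{2u^2}-t\min_j\gamma_j'\right).
\label{cbound}
\end{equation}
Let $p$ minimize $\Phi=\gamma_pt+\frac12u^2t^2\vert{\bf q}_p\vert^2$, and choose ${\bf y}=u^2t\,{\bf q}_p$. Then $\partial\Phi/\partial p_j=t\gamma_j'$. Moving $p$ towards any single level cannot lower $\Phi$, so for every $j$
\begin{equation}
t\gamma_j'\geq\sum_lp_l\,t\gamma_l'=\gamma_pt+u^2t^2\vert{\bf q}_p\vert^2 .
\end{equation}
The exponent in Eq.~(\ref{cbound}) is thus at most $-\Phi$, which proves Eq.~(\ref{store}). Continuous dressing and echo sequences approach the same optimum, and no combination of them can exceed it.

As an example we take the $^{87}$Rb scheme of Ref.~\cite{baso08}. It is a chain consisting of a 5p level $\vert 2\rangle$, a ground state $\vert 3\rangle$, a second 5p level $\vert 4\rangle$ and a Rydberg level $\vert 5\rangle$. The 780 and 480~nm wavevectors are $k_1$ and $k_2=1.625k_1$, so that $q_2=k_1$ and $q_3=0$. We use $\gamma_4=\gamma_2=2\pi\times3.03$~MHz, $\gamma_5=0.01\gamma_2$, $d_5=1$ and $u=168$~m\,s$^{-1}$. The results are listed in Table~\ref{tab}. In all three cases the conditions $\gamma_j'\geq0$ imply $\vert y\vert\leq\gamma_2/k_1=2.4$~m\,s$^{-1}$, so $\theta-1$ is at most about $10^{-4}$.

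\begin{table}
\caption{Limits over all control fields for the Rb level schemes described in the text. The columns give the peak absorption relative to an atom at rest, the electro--optic slope, and the half width of the resonance in $\Delta$ for the weights that give this slope. The last row follows from the same formulas with all ${\bf q}_j=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Level scheme & $\gamma_2/\gamma_\star$ & $\gamma_2^2R$ & $\gamma_w/(d_w\gamma_2)$\\
\hline
(a) experimental geometry & 0.50 & 0.20 & 1.27\\
(b) Rydberg beams reversed & 0.98 & 1.55 & 0.635\\
(c) as (b), with level $\vert 6\rangle$ & 0.98 & 19.1 & 0.026\\
atoms at rest & 1 & 25 & 0.020\\
\end{tabular}
\end{ruledtabular}
\end{table}

In case (a), the geometry of the experiment, $q_4=-k_1$ and $q_5=0.625k_1$. Balance requires $w_4=1+0.625w_5$, so $\gamma_w=(2+0.635w_5)\gamma_2$. Only the lossy level $\vert 4\rangle$ opposes the probe, and at most half of the absorption can be recovered.

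The Doppler--free solution of Ref.~\cite{baso08} needs $q_5$ opposite to $q_2$, which for these wavelengths means reversing both Rydberg beams. This is case (b), where $w_5=1.6(1+w_4)$ and $\gamma_w=1.016(1+w_4)\gamma_2$. The optimum is $w_4=0$. It is realized by detuning far from $\vert 4\rangle$ and setting the effective Rabi frequency to $\Omega_{53}=\Omega_{32}/\sqrt{w_5}$, which is the condition of Bason {\it et al.} Their solution is therefore optimal for these levels. Their observation that switching needs a shift comparable to the optical linewidth also holds for all control fields, since changing $\overline{Y}$ by $1/(2\gamma_2)$ requires $\Delta\geq0.32\gamma_2$.

The same limits apply to the ordinary counter--propagating ladder, which contains only $\vert 2\rangle$ and $\vert 5\rangle$. Its half width $\gamma_w/d_w=\gamma_5+\gamma_2(k_2-k_1)/k_1$ is the scale that appears in the weak--field lineshape \cite{feld69,schl26}. For storage in this ladder Eq.~(\ref{store}) gives an optimal decay time for $\vert\overline{C}\vert^2$ of 67~ns, compared with 1.2~ns without control.

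To do better one must change the level scheme, and Eq.~(\ref{switch}) shows how. In case (c) a counter--propagating 780~nm beam couples $\vert 4\rangle$ to a further ground sublevel $\vert 6\rangle$, with $q_6=2k_1$ and, say, $\gamma_6=\gamma_5$. Any weight on $\vert 4\rangle$ is better replaced by half as much on $\vert 6\rangle$, and then $\gamma_w=(0.995+0.013125w_5)\gamma_2$ for any $w_5\geq1.6$. The slope is largest at $w_5\simeq76$. It is twelve times that of case (b) and 77\% of the limit for atoms at rest. These values are approached with the strong fields of Eq.~(\ref{dress}).

In practice the coupling power is finite and the ground state coherence decays. Take collinear beams and constant fields, and let $\vert 2\rangle$ be coupled only to a level $\vert 3\rangle$ with $q_3=0$, the rest of the scheme being arbitrary. With $\eta=4\gamma_3/\Omega_{32}^2$ and $A=\gamma_\star+\eta(\gamma_\star^2+k_1^2v^2)$, the absorption obeys
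\begin{equation}
{\rm Re}\,\overline{Y}\leq\theta\left(\overline{A^{-1}}+\eta\right).
\label{power}
\end{equation}
To see this, use the same ${\bf y}$ as for Eq.~(\ref{abs}) and put $z=\gamma_\star+i(H_{22}+k_1v)$. The steady state equation for $\vert 2\rangle$ is $zY+i\Omega_{32}c_3/2=1$, so
\begin{equation}
{\rm Re}\,Y=\sum_j\gamma_j'\vert c_j\vert^2\geq\gamma_\star\vert Y\vert^2+\eta\vert 1-zY\vert^2 .
\end{equation}
With $B=\gamma_\star+\eta\vert z\vert^2$ we have $\vert 1+2\eta z\vert^2=1+4\eta B$, and the inequality implies $B\vert Y\vert^2-\sqrt{1+4\eta B}\,\vert Y\vert+\eta\leq0$. Hence $\vert Y\vert\leq(1+\sqrt{1+4\eta B})/2B\leq B^{-1}+\eta$. The average of $B^{-1}$ is a Voigt profile in $H_{22}$. It peaks at $H_{22}=0$, where $B=A$, and Eq.~(\ref{power}) follows.

The resonant chain $\vert 2\rangle\rightarrow\vert 3\rangle\rightarrow\vert 5\rangle$ nearly attains this bound, if $\vert 5\rangle$ is the level that realizes $\gamma_\star$ and $\Omega_{32}^2/\Omega_{53}^2=w_5$. Writing $g=w_5\gamma_5$, $X=k_1v$ and $P=\gamma_\star+\eta(\gamma_2g+X^2)\leq A$, its response at $\Delta=0$ is
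\begin{equation}
Y=\frac{1+\eta g-i\eta X}{P+i\eta X(g-\gamma_2)} .
\end{equation}
For $\eta>0$ the inequality ${\rm Re}\,Y\geq1/P$ is equivalent to
\begin{equation}
gP^2\geq\eta X^2(g-\gamma_2)(P+g-\gamma_2).
\end{equation}
The right side is not positive for $g\leq\gamma_2$, and otherwise it is at most $(P-g)g(P+g)$, so the inequality always holds. Thus ${\rm Re}\,\overline{Y}\geq\overline{A^{-1}}$. By Jensen's inequality this is within a factor $\theta(1+\eta\overline{A})$ of the bound. For case (b) with $\gamma_3=2\pi\times35$~kHz and $\Omega_{32}=2\pi\times30$~MHz, no choice of the other fields can improve on this chain by more than 0.2\%.

Three further remarks are in order. First, the upper bounds extend to constant fields that also dress the populated state, as in Ref.~\cite{laha19}. Let $\vert 1\rangle$ be coupled to a second set of levels $l$, which holds the unperturbed state $\rho({\bf v})$ and is connected to the first set only by the probe. Assume that relaxation transfers no coherence between the pairs $(j,l)$, and that their decay rates satisfy $\gamma_{2l}\geq\gamma_2$. The pair coherences then obey Eq.~(\ref{bloch}) with wavevectors ${\bf q}_j-{\bf q}_l$, except that the source $b_0=\vert 2\rangle\langle 1\vert$ becomes $b=\vert 2\rangle\langle 1\vert\rho$. Our bounds apply directly to the response $Y_0$ to $b_0$. Treating the sources as vectors and setting $f=(M^\dagger)^{-1}b_0$, we have
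\begin{equation}
Y-Y_0=f^\dagger(b-b_0),\qquad {\rm Re}\,Y_0\geq\gamma_2\sum_l\vert f_{2l}\vert^2 .
\end{equation}
The vector $b-b_0$ has only $(2,l)$ components, and its squared norm is $\langle 1\vert(1-\rho)^2\vert 1\rangle\leq1-\rho_{11}$. Since ${\rm Re}\,Y_0\leq1/\gamma_2$, it follows that $\vert\overline{Y}-\overline{Y_0}\vert\leq\sqrt{\epsilon}/\gamma_2$, where $\epsilon$ is the fraction of atoms outside $\vert 1\rangle$. For the ${\cal N}$--system of Ref.~\cite{laha19} with equal wavevectors, $\gamma_\star=\gamma_2+\gamma_r$, where $\gamma_r$ is the half width of the recovery transition. The saturation value $\gamma_2/(\gamma_2+\gamma_r)$ found there is therefore the best possible for small $\epsilon$.

Second, the proofs of Eqs.~(\ref{abs}), (\ref{switch}) and (\ref{store}) do not use the dimension of ${\bf v}$. Any static Gaussian inhomogeneity that shifts the levels linearly can be included as an extra component.

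Finally, the results assume a weak probe, ballistic motion and a finite list of levels, which excludes the infinite momentum ladders produced by standing waves. Equation~(\ref{store}) neglects reabsorption of light during storage. Equation~(\ref{switch}) is sharp for the combined change in phase and absorption, and is only an upper bound on the change in absorption alone. The Rb figures are evaluations of the formulas for idealized levels, without the remaining hyperfine and Zeeman structure.

In summary, we have found the best absorption, electro--optic response and storage amplitude that arbitrary control fields can produce in a Doppler--broadened multilevel atom. The first two are determined up to a factor that tends to one in a hot vapor, and the third exactly. The search over fields reduces to a small convex problem involving only wavevectors, decay rates and level shifts. Its solution shows when an existing scheme is already optimal, and which level to add when a larger response is needed.

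\end{document}
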